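\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[skip=8pt plus1pt, indent=0pt]{parskip}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Nb}{\mathbb N^\bullet}
\newcommand{\X}{\mathbb X}
\newcommand{\Weil}{\ensuremath{\mathbb W\mathrm{eil}}}
\newcommand{\Free}{\ensuremath{\mathbb F\mathrm{ree}}}
\newcommand{\SmMan}{\ensuremath{\mathbb S\mathrm{mMan}}}
\newcommand{\Cart}{\mathbb C\mathrm{art}}
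\newcommand{\DBun}{\mathrm{DBun}}
\newcommand{\Eval}{\mathrm{Eval}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\lin}{\mathrm{lin}}
\DeclareMathOperator{\supp}{supp}

\title{Differential bundles as $T$-Cartesian functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that differential bundles in any tangent category are equivalent to functors from the category $\Nb$ of free $\N$-modules, equipped with a distributor that commutes with the projection and the vertical lift and whose naturality squares are pullbacks preserved by all powers of the tangent functor.

This sharpens a theorem of Schwarz: preservation of pullbacks by the functor, and three of the five axioms of a tangent functor, become conclusions instead of hypotheses. It also corrects that theorem, which we show to fail in some tangent categories. We determine exactly which families of the remaining pullback conditions suffice.

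We also construct the free tangent category on a differential bundle. We show that no structure category classifies differential bundles without a limit condition, but that bundles with a vertical connection have a purely equational classification.
\end{abstract}

\tableofcontents

\section{Introduction}

A vector bundle can be recognized without scalars or charts, from the way its fibres are identified with their own tangent spaces. Cockett and Cruttwell \cite{CC18} made this the definition of a \textbf{differential bundle} in a tangent category, the setting introduced by Rosick\'y \cite{Ros} and developed in \cite{CC14}. MacAdam \cite{Mac21} proved that for smooth manifolds the definition gives back vector bundles.

One would like to describe such bundles as functors out of a fixed category. Leung \cite{Leung} and Garner \cite{Garner} described tangent structures themselves by means of Weil algebras. Bauer, Burke and Ching \cite{BBC} described differential objects using the category $\Nb$ of finitely generated free $\N$-modules. The closest work to ours is that of Schwarz \cite{Sch}, whose Theorem 6.3 states that differential bundles in $\X$ are equivalent to \textbf{differential functors} $\Nb\to\X$. A differential functor is a pair $(F,\alpha)$ satisfying the five axioms of a lax tangent functor and two further conditions for each Weil algebra $A$: the functor $T_AF$ preserves pullbacks over the terminal object, and the lineator $\hat\alpha_A$ is Cartesian.

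Our main result, Theorem \ref{thm:main}, gives equivalences
\[
\DBun_\add(\X)\simeq\Cart(\Nb,\X),\qquad \DBun_\lin(\X)\simeq\Cart_\lin(\Nb,\X)
\]
for every tangent category $\X$. An object on the right is a pair $(F,\alpha)$ in which $\alpha$ commutes with $p$ and $\ell$ and is \textbf{$T$-Cartesian}, meaning that its naturality squares are pullbacks preserved by all powers of $T$. The functor $F$ is not assumed to preserve any limit. The key step, Proposition \ref{prop:products}, shows that it preserves fibrewise products anyway. This also removes product preservation from the description of differential objects.

Stability under $T$ is essential, and it is missing from \cite{Sch}. The definition of a differential bundle in \cite{CC18} asks that the universality square be preserved by powers of $T$. The definition in \cite{Sch} omits this, although the proof of Proposition 5.8 there uses it. Corollary \ref{cor:false} shows that \cite[Theorem 6.3]{Sch} is false in general under either definition. It does hold for smooth manifolds and whenever $T$ preserves pullbacks (Proposition \ref{prop:manifolds}).

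Our hypotheses are sharp. The $T$-Cartesian property consists of one condition for each power $T^n$ and each rank $k$. By Corollary \ref{cor:sharp}, a family of these conditions suffices if and only if $\min(n,k)$ is unbounded on it. Neither of the two equations on $\alpha$ can be dropped (Example \ref{ex:equations}).

The best conceivable classification would use strong tangent functors and no limit condition at all. Strong functors can be achieved: Theorem \ref{thm:free} and Corollary \ref{cor:free} identify the free tangent category on a differential bundle with the category of free modules over Weil algebras. The limit condition cannot be removed, whatever structure category is chosen (Corollary \ref{cor:nogo}). It does disappear for bundles with a vertical connection (Theorem \ref{thm:connections}). For vertical connections, this supplies the functorial characterization asked for in \cite[Section 7.4]{Sch}.

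\section{Tangent categories, differential bundles and tangent functors}

This section fixes conventions and sets up a language of elements that keeps track of stability under $T$.

\begin{notation}
Composition is written in applicative order, usually without the symbol $\circ$. Projections are $\pi_0,\pi_1,\dots$, and $E_k$ is the $k$-th pullback power of a morphism $E\to M$, with $E_0=M$. Following \cite{Mac21}, a \textbf{$T$-limit} (for instance a \textbf{$T$-pullback}) is a limit preserved by $T^n$ for all $n\ge0$.
\end{notation}

\subsection{Tangent categories}

Tangent categories $(\X,T,p,0,+,\ell,c)$ are as in \cite[Definition 2.1]{CC18}. We do not assume negatives. The pullback powers $T_jX$ of $p$ and the square expressing the universality of $\ell$ are $T$-limits. These diagrams and their images under powers of $T$ are the \textbf{tangent pullbacks}. We use the identities
\[
p_T\ell=T(p)\ell=0p,\qquad \ell 0=T(0)0=0_T0,\qquad c\ell=\ell,\qquad c^2=1,\qquad c\,0_T=T(0),\qquad p_Tc=T(p).
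\]

\begin{definition}
A \textbf{stage} is a pair $(Z,n)$ of an object of $\X$ and an integer $n\ge0$. An \textbf{element} $x\in X$ at this stage is a morphism $x:Z\to T^nX$. For $f:X\to Y$ we write $fx$ for the element $T^n(f)\circ x$ of $Y$.
\end{definition}

Thus $T^n$ of a square is a pullback exactly when the square induces a pullback of sets at each stage $(Z,n)$. In particular, $T$-pullbacks are the squares that are pullbacks on elements at all stages. Each argument with elements below takes place at one arbitrary stage.

For $x\in X$, the set $T_xX=\{v\in TX: pv=x\}$ is a commutative monoid under $+$ with zero $0x$. Each $T(f)$ restricts to a homomorphism $T_xX\to T_{fx}Y$.

\begin{lemma}\label{lem:lift}
For $x\in X$, the map
\[
T_xX\times T_xX\to T_{0x}(TX),\qquad (v,w)\mapsto \ell v+T(0)w
\]
is a bijection, and $T(p)(\ell v+T(0)w)=w$. Moreover $\ell:T_xX\to T_{0x}(TX)$ is an injective homomorphism.
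\end{lemma}
\begin{proof}
Universality of $\ell$ says that $(v,w)\mapsto T(+)(\ell v,0_Tw)$ is a bijection onto $\{\xi\in T^2X:T(p)\xi=0x\}$. The involution $c$ carries this set onto $T_{0x}(TX)$ and turns $T(+)$ into $+$, which proves the first claim. The second follows from $T(p)\ell v=0x$. Taking $w=0x$ shows that $\ell$ is injective. Applying $c$ to $\ell(v+w)=T(+)(\ell v,\ell w)$ shows that it is additive, and it preserves zero because $\ell0=0_T0$.
\end{proof}

\subsection{Differential bundles}

Let $(q:E\to M,\zeta,\sigma)$ be an additive bundle, that is, a commutative monoid over $M$, whose pullback powers $E_k$ are $T$-limits. We write $\oplus$ for each of the operations $\sigma$, $T(\sigma)$ and $T^2(\sigma)$. Naturality of $+$ gives the interchange law
\begin{equation}\label{eq:interchange}
(v\oplus w)+(v'\oplus w')=(v+v')\oplus(w+w')
\end{equation}
for $v,v'\in T_eE$ and $w,w'\in T_{e'}E$ with $T(q)v=T(q)w$ and $T(q)v'=T(q)w'$.

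\begin{definition}\label{def:bundle}
A \textbf{lifted bundle} is such an additive bundle together with $\lambda:E\to TE$ satisfying
\begin{gather}
p\lambda=\zeta q,\qquad T(q)\lambda=0q,\qquad \lambda\zeta=0\zeta,\qquad \ell\lambda=T(\lambda)\lambda,\label{eq:L1}\\
\lambda(e\oplus e')=\lambda e\oplus\lambda e'=\lambda e+\lambda e'.\label{eq:L2}
\end{gather}
Put $\mu(e,e')=0e\oplus\lambda e'$. The \textbf{universality square} is
\[\begin{tikzcd}
E_2\arrow[r,"\mu"]\arrow[d,"q\pi_0"']&TE\arrow[d,"T(q)"]\\
M\arrow[r,"0"']&TM.
\end{tikzcd}\]
The lifted bundle is a \textbf{differential bundle} if this square is a $T$-pullback \cite[Definition 2.3]{CC18}. It is a \textbf{weak differential bundle} if the square is a pullback. The weak notion is the one in \cite[Definition 2.14]{Sch}.
\end{definition}

A morphism of bundles is a pair $(f,g)$ with $q'f=gq$. It is \textbf{additive} if it preserves $\zeta$ and $\sigma$, and \textbf{linear} if $T(f)\lambda=\lambda'f$. The resulting categories of differential bundles are $\DBun_\add(\X)$ and $\DBun_\lin(\X)$.

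The lift of a weak differential bundle is monic, since $\mu$ is a pullback of the monomorphism $0_M$. Hence linear morphisms between weak differential bundles are additive, as in \cite[Proposition 2.16]{CC18}. Indeed $\lambda'f(e\oplus e')=T(f)(\lambda e+\lambda e')=\lambda'(fe\oplus fe')$, and applying $p$ to $\lambda'f\zeta=0f\zeta$ gives $\zeta'g=f\zeta$.

\subsection{Tangent functors}

\begin{definition}
Let $(\mathbb C,D)$ and $(\X,T)$ be tangent categories. Consider a functor $F:\mathbb C\to\X$ with a natural transformation $\alpha:FD\Rightarrow TF$, its \textbf{distributor}, and put $\alpha^2=T(\alpha)\alpha_D$.
\begin{enumerate}[label=(\alph*)]
\item The pair is a \textbf{$(p,\ell)$-functor} if $p\alpha=F(p)$ and $\ell\alpha=\alpha^2F(\ell)$.
\item It is a \textbf{lax tangent functor} if, in addition,
\[
\alpha F(0)=0,\qquad \alpha F(+)=+\circ\langle\alpha F(\pi_0),\alpha F(\pi_1)\rangle,\qquad c\alpha^2=\alpha^2F(c).
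\]
It is \textbf{strong} if also $\alpha$ is invertible and $F$ preserves the tangent pullbacks.
\item It is \textbf{Cartesian}, respectively \textbf{$T$-Cartesian}, if all naturality squares of $\alpha$ are pullbacks, respectively $T$-pullbacks.
\end{enumerate}
A natural transformation $\varphi:F\Rightarrow F'$ is \textbf{linear} if $T(\varphi)\alpha=\alpha'\varphi_D$. We write $\Cart(\mathbb C,\X)$ for the category of $T$-Cartesian $(p,\ell)$-functors and all natural transformations. Restricting to linear transformations gives $\Cart_\lin(\mathbb C,\X)$.
\end{definition}

The category $\Nb$ has objects $\N^k$, and its morphisms are matrices over $\N$. Its tangent functor is $DV=V\times V$, with inclusions $\iota_0,\iota_1:V\to DV$, and its structure maps are
\begin{gather*}
p=\pi_0,\qquad 0=\iota_0,\qquad +(a,b,b')=(a,b+b'),\\
\ell(a,b)=(a,0,0,b),\qquad c(a_0,a_1,a_2,a_3)=(a_0,a_2,a_1,a_3).
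\end{gather*}

Let $W^j=\N[x_1,\dots,x_j]/(x_ix_{i'}:1\le i,i'\le j)$ and $W=W^1$. The category \Weil{} consists of finite tensor products of the $W^j$ and semiring homomorphisms. Its coproduct is $\otimes$, and $W\otimes-$ is a tangent functor on it. Up to symmetry, its tangent pullbacks are of two kinds:
\begin{enumerate}[label=(W\arabic*)]
\item $C\otimes W^j$, as a pullback power of $C\otimes W\to C$;
\item $C\otimes W^2$, embedded in $C\otimes W\otimes W$ by $x_1\mapsto xy$ and $x_2\mapsto y$, as the pullback of $C\to C\otimes W$ along the map $y\mapsto0$.
\end{enumerate}
We quote the following dictionary, suppressing coherence isomorphisms. The equivalences of Theorem \ref{thm:main} do not depend on it.

\begin{theorem}[{\cite[Theorem 14.1]{Leung}, \cite[Theorem 9]{Garner}, \cite[Theorem 3.18]{Sch}}]\label{thm:weil}
Tangent structures correspond to actions $A\mapsto T_A$ of $(\Weil,\otimes)$ that preserve the tangent pullbacks, with $T_{W^j}=T_j$. Distributors of lax tangent functors correspond, through $\alpha=\hat\alpha_W$, to \textbf{lineators}: families $\hat\alpha_A:FD_A\Rightarrow T_AF$, natural in $A$, with
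\[
\hat\alpha_\N=1,\qquad \hat\alpha_{A\otimes B}=T_A(\hat\alpha_B)\circ\hat\alpha_AD_B.
\]
The lineator of a strong tangent functor is invertible. A transformation is linear if and only if it commutes with every $\hat\alpha_A$.
\end{theorem}

On $\Nb$ the action is $D_AV=A\otimes V$.

\begin{definition}[{\cite[Definition 4.3]{Sch}}]
A \textbf{differential functor} $\Nb\to\X$ is a lax tangent functor such that, for every $A$ in \Weil, the functor $T_AF$ preserves pullbacks over $\N^0$ and all naturality squares of $\hat\alpha_A$ are pullbacks.
\end{definition}

\section{Inducing a functor from a lifted bundle}

In this section we treat the equational part of the classification. The constructions $\Eval$ and $\Ind$ are those of \cite{Sch}. We show that they need neither universality nor the axioms for $0$, $+$ and $c$.

Let $(F,\alpha):\Nb\to\X$ be a $(p,\ell)$-functor and put $M=F(\N^0)$. The zero morphisms give $q_V:FV\to M$ and $\zeta_V:M\to FV$. Define a natural transformation
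\[
\lambda=\alpha F(\iota_1):F\Rightarrow TF.
\]

\begin{lemma}\label{lem:basic}
We have $\alpha F(\iota_0)=0$. In particular $\alpha_{\N^0}=\lambda_{\N^0}=0_M$. Each triple $(q_V,\zeta_V,\lambda_V)$ satisfies \eqref{eq:L1}, and $T(\lambda)\alpha=\alpha^2F(D\iota_1)$.
\end{lemma}
\begin{proof}
Let $\iota$ be $\iota_0$ or $\iota_1$, and put $\xi=\alpha F(\iota)$. Naturality of $\alpha$ gives $T(\xi)\alpha=\alpha^2F(D\iota)$. Since $\ell\iota=D(\iota)\iota$ in $\Nb$,
\[
\ell\xi=\alpha^2F(\ell\iota)=\alpha^2F(D\iota)F(\iota)=T(\xi)\xi.
\]
For $\iota=\iota_0$ we have $p\xi=1$, so applying $T(p)$ to this equation gives $0=\xi$. For $\iota=\iota_1$ we have $p\lambda=F(\pi_0\iota_1)=\zeta q$. The other two equations of \eqref{eq:L1} are the naturality of $\lambda$ for $V\to\N^0$ and $\N^0\to V$.
\end{proof}

We denote by $S_V$ the naturality square of $\alpha$ at $V\to\N^0$:
\[\begin{tikzcd}
F(DV)\arrow[r,"\alpha_V"]\arrow[d,"q"']&TFV\arrow[d,"T(q)"]\\
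M\arrow[r,"0"']&TM.
\end{tikzcd}\]
By pullback cancellation, $F$ is ($T$-)Cartesian if and only if every $S_V$ is a ($T$-)pullback.

For an element $m\in M$ put $F_m(V)=\{x\in FV:qx=m\}$. This defines a functor $F_m:\Nb\to\Set$. We say that $F$ \textbf{preserves fibrewise products} if it sends pullbacks over $\N^0$ to $T$-pullbacks. Equivalently, every $F_m$ preserves finite products.

\begin{proposition}\label{prop:lifted}
Evaluation at $\N^1$ is an equivalence $\Eval$ between the following categories:
\begin{itemize}
\item $(p,\ell)$-functors $\Nb\to\X$ that preserve fibrewise products, with all natural transformations;
\item lifted bundles in $\X$, with additive morphisms.
\end{itemize}
A transformation is linear if and only if the corresponding additive morphism is linear. Every functor in the first category is a lax tangent functor. For such a functor and any $n$, all $T^n(S_V)$ are pullbacks if and only if $T^n$ of the universality square is a pullback.
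\end{proposition}
\begin{proof}
The category $\Nb$ is the Lawvere theory of commutative monoids. So functors preserving fibrewise products are equivalent to additive bundles whose pullback powers are $T$-limits, with $F(\N^k)=E_k$. Natural transformations correspond to additive morphisms. The functors $FD$ and $TF$ are again of this kind, and correspond to $E_2\to M$ and $TE\to TM$. A distributor is therefore the same as an additive morphism between these two bundles. Note also that two natural transformations into $T^jF$ are equal if they agree at $\N^1$.

\emph{From functors to bundles.} Let $\alpha$ make $F$ a $(p,\ell)$-functor. By Lemma \ref{lem:basic}, $\lambda=\lambda_{\N^1}$ satisfies \eqref{eq:L1}. Its naturality gives the first equation of \eqref{eq:L2}. Let $e,e'$ lie over $m$, and put $z=0\zeta m$. By \eqref{eq:interchange},
\[
\lambda e+\lambda e'=(\lambda e\oplus z)+(z\oplus\lambda e')=(\lambda e+z)\oplus(z+\lambda e')=\lambda e\oplus\lambda e'.
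\]
So $E$ is a lifted bundle. Additivity of $\alpha$ gives
\[
\alpha_{\N^1}(e,e')=\alpha_{\N^1}(e,\zeta m)\oplus\alpha_{\N^1}(\zeta m,e')=0e\oplus\lambda e'=\mu(e,e').
\]
Hence $\alpha$ is determined by $\lambda$.

\emph{From bundles to functors.} For a lifted bundle, $(\mu,0_M)$ is additive and so defines a distributor $\alpha$. We call the resulting pair $\Ind(E)$, and check the five axioms at $\N^1$. Those for $p$ and $0$ are $p\mu(e,e')=e\oplus\zeta qe'=e$ and $\mu(e,\zeta qe)=0e$. The axiom for $+$ follows from \eqref{eq:interchange} and \eqref{eq:L2}:
\[
\mu(e,e')+\mu(e,e'')=(0e+0e)\oplus(\lambda e'+\lambda e'')=\mu(e,e'\oplus e'').
\]
Using $T(\lambda)0=0_T\lambda$ and $T(\lambda)\lambda=\ell\lambda$, we compute
\begin{align*}
\alpha^2(e_0,e_1,e_2,e_3)&=T(0)(0e_0\oplus\lambda e_2)\oplus T(\lambda)(0e_1\oplus\lambda e_3)\\
&=0_T0e_0\oplus 0_T\lambda e_1\oplus T(0)\lambda e_2\oplus\ell\lambda e_3.
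\end{align*}
By naturality, $\ell$ and $c$ preserve $\oplus$. Setting $e_1$ and $e_2$ to zero gives $\ell\mu(e_0,e_3)$, which is the axiom for $\ell$. Applying $c$ fixes the outer two summands and has the effect of exchanging $e_1$ and $e_2$ in the inner two, which is the axiom for $c$. Evaluating $\Ind(E)$ returns $E$.

\emph{Morphisms and squares.} For additive $f$ we have $T(f)\mu(e,e')=0fe\oplus T(f)\lambda e'$. This equals $\mu'(fe,fe')$ for all $e,e'$ exactly when $T(f)\lambda=\lambda'f$.

Finally, $S_{\N^1}$ is the universality square. At any stage, the map $F_m(DV)\to\{v\in TFV:T(q)v=0m\}$ for $V=\N^k$ is the $k$-th power of the map for $V=\N^1$. This proves the last assertion.
\end{proof}

In particular, weak differential bundles are classified by the Cartesian $(p,\ell)$-functors that preserve fibrewise products.

\section{Establishing the equivalence}

We now show that a $T$-Cartesian functor preserves fibrewise products automatically. The idea is to identify each fibre of $F$ with its tangent space at zero, and then to obtain products from the universality of $\ell$ in $\X$. Tangent spaces are used in a related way in \cite[Theorem 4.15]{CC14} and \cite{Ching}.

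\begin{proposition}\label{prop:products}
Every $T$-Cartesian $(p,\ell)$-functor $(F,\alpha):\Nb\to\X$ preserves fibrewise products.
\end{proposition}
\begin{proof}
The morphisms $\alpha_V$ and $T(\alpha_V)$ are $T$-pullbacks of the split monomorphisms $0_M$ and $T(0_M)$. Hence they, and also $\alpha^2_V$, are injective on elements.

Fix $m\in M$, write $o=\zeta_Vm\in FV$, and define
\[
G(V)=\{v\in T_o(FV):T(q)v=0m\}.
\]
This is a submonoid of $T_o(FV)$, and $G$ is a functor from $\Nb$ to commutative monoids, with $G(f)$ the restriction of $TF(f)$. Since $G(\N^0)$ is trivial, $G$ preserves zero morphisms. By Lemma \ref{lem:basic}, $\lambda$ restricts to a natural map $F_m\to G$.

\emph{Step 1: $\lambda:F_m(V)\to G(V)$ is bijective.} It is injective because $\alpha$ and $F(\iota_1)$ are. Let $v\in G(V)$. Since $S_V$ is a $T$-pullback, $v=\alpha g$ for some $g\in F_m(DV)$. Put $\xi=T(\lambda)v$. Then
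\[
p_T\xi=\lambda o=0o,\qquad T(p)\xi=T(\zeta q)v=0o.
\]
By Lemma \ref{lem:lift}, $\xi=\ell v'$ for some $v'\in T_o(FV)$. Moreover
\[
\ell\,T(q)v'=T^2(q)\xi=T(0q)v=T(0)0m=\ell 0m.
\]
So $T(q)v'=0m$, and therefore $v'=\alpha g'$ with $g'\in F_m(DV)$. Now
\[
\alpha^2F(D\iota_1)g=T(\lambda)\alpha g=\xi=\ell\alpha g'=\alpha^2F(\ell)g',
\]
which gives $F(D\iota_1)g=F(\ell)g'$. In $\Nb$ we have $D(\pi_1)D(\iota_1)=1$ and $D(\pi_1)\ell=\iota_1\pi_1$. Applying $F(D\pi_1)$ thus gives $g=F(\iota_1)F(\pi_1)g'$. Hence $v=\lambda F(\pi_1)g'$, as required.

Since $T(\lambda)\lambda=\ell\lambda$, Step 1 implies
\begin{equation}\label{eq:step1}
T(\lambda)v=\ell v\qquad\text{for all }v\in G(V).
\end{equation}

\emph{Step 2: $\langle G(\pi_0),G(\pi_1)\rangle:G(V\times V)\to G(V)\times G(V)$ is bijective.} Because $G$ preserves zero morphisms, this map is left inverse to
\[
\theta(w,v)=G(\iota_0)w+G(\iota_1)v.
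\]
So it suffices to show that $\theta$ is surjective. Let $u\in G(DV)$. The element $T(\alpha)u$ lies in $T_{0o}(TFV)$. By Lemma \ref{lem:lift},
\[
T(\alpha)u=\ell v+T(0)w\qquad\text{with }v,w\in T_o(FV).
\]
Applying $T^2(q)$ gives $T(0)0m=\ell\,T(q)v+T(0)T(q)w$. The left side is the zero of $T_{0m}(TM)$. Lemma \ref{lem:lift} for $M$ then gives $T(q)v=T(q)w=0m$, so $v,w\in G(V)$. By Lemma \ref{lem:basic} and \eqref{eq:step1},
\[
T(\alpha)\theta(w,v)=T(0)w+T(\lambda)v=T(0)w+\ell v=T(\alpha)u.
\]
Since $T(\alpha)$ is injective, $u=\theta(w,v)$.

\emph{Step 3.} By Steps 1 and 2, the comparison map $F_m(V\times V')\to F_m(V)\times F_m(V')$ is bijective when $V=V'$. It is natural in the pair $(V,V')$, and every pair is a retract of $(V\times V',V\times V')$. A retract of a bijection is a bijection. Finally $F_m(\N^0)=\{m\}$.
\end{proof}

\begin{theorem}\label{thm:main}
For every tangent category $\X$, the functors $\Eval$ and $\Ind$ are equivalences
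\[
\Cart(\Nb,\X)\simeq\DBun_\add(\X),\qquad \Cart_\lin(\Nb,\X)\simeq\DBun_\lin(\X).
\]
Every object of $\Cart(\Nb,\X)$ is a lax tangent functor, and indeed a differential functor.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:products}, Proposition \ref{prop:lifted} applies to all objects of $\Cart(\Nb,\X)$. It shows that they are lax tangent functors, and that they correspond exactly to the lifted bundles whose universality square is a $T$-pullback. Linear morphisms of differential bundles are additive, so both equivalences follow.

It remains to compare with differential functors. The functor $T^nT_j$ is a pointwise pullback power of $T^nT$ over $T^n$. As limits commute, $T_j$ sends $T$-pullbacks to $T$-pullbacks, and so does every $T_A$. Thus $T_AF$ preserves pullbacks over $\N^0$.

An element of $T_jFV$ lying over the zero at $m$ is a $j$-tuple of elements of $TFV$ that lie over $0m$ and have a common base point. Through $\alpha$, it corresponds to a unique element of $F_m(V)^{j+1}=F_m(D_{W^j}V)$. So the naturality squares of $\hat\alpha_{W^j}$ are $T$-pullbacks. The formula for $\hat\alpha_{A\otimes B}$ and pasting give the same for every $\hat\alpha_A$.
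\end{proof}

A differential bundle over a terminal object is a \textbf{differential object}. The next corollary removes the hypothesis that products be preserved from \cite[Proposition 5.9]{BBC} and from \cite[Proposition 4.5]{Sch}, the latter for $T$-Cartesian functors.

\begin{corollary}\label{cor:objects}~
\begin{enumerate}[label=(\alph*)]
\item The $(p,\ell)$-functors $\Nb\to\X$ with invertible distributor correspond to the differential bundles for which $0_M$ is invertible. If $\X$ has a terminal object preserved by $T$, those with $F(\N^0)$ terminal correspond to the differential objects.
\item Let $\mathbb C$ have finite products preserved by its tangent functor, and let $H:\mathbb C\to\X$ be a $T$-Cartesian $(p,\ell)$-functor. Then $H$ sends differential objects to differential bundles over $H(*)$. It sends products of differential objects to $T$-pullbacks over $H(*)$.
\end{enumerate}
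\end{corollary}
\begin{proof}
(a) An invertible distributor is $T$-Cartesian and has $0_M$ as a component. Conversely, each $\alpha_V$ is a pullback of $0_M$.

(b) For a differential object $Y$, the distributor of $\Ind(Y)$ is invertible by (a). So $H\circ\Ind(Y)$ is a $T$-Cartesian $(p,\ell)$-functor, and Theorem \ref{thm:main} applies. In particular $H(Y\times Y)$ is the required $T$-pullback. A product $Y\times Y'$ of differential objects is a differential object, and the retract argument of Step 3 finishes the proof.
\end{proof}

In the standard examples, stability under $T$ comes for free. Let \SmMan{} be the category of smooth manifolds, where components may have different dimensions.

\begin{proposition}\label{prop:manifolds}
Suppose that $T$ preserves pullbacks, or that $\X=\SmMan$. Then every Cartesian $(p,\ell)$-functor $\Nb\to\X$ is $T$-Cartesian. In these cases differential functors are exactly the Cartesian $(p,\ell)$-functors, and weak differential bundles are differential bundles.
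\end{proposition}
\begin{proof}
Only the case of manifolds needs an argument. Put $X=FV$ and $Y=F(DV)$. As $S_V$ is a pullback, $\alpha$ maps $Y$ bijectively onto the set of vectors killed by $T(q)$. Also, every smooth map into $TX$ with values in this set lifts smoothly to $Y$.

The retraction $F(p):Y\to X$ is a submersion near its section $F(\iota_0)$. So near $F(\iota_0)x$ its fibre over $x$ is a submanifold, whose dimension is locally constant in $x$. The map $\alpha$ and its inverse identify this submanifold smoothly with a neighbourhood of $0$ in the kernel of $T(q)$ at $x$. Hence $q$ has locally constant rank.

The map $q$ is a submersion along its section $\zeta$, and the path $t\mapsto F(\pi_1)\alpha^{-1}(t\cdot\lambda x)$ joins $\zeta qx$ to $x$. Therefore $q$ is a submersion everywhere. Then so is $T(q)$, and pullbacks along submersions are $T$-pullbacks.

The last sentence now follows from Theorem \ref{thm:main} and Proposition \ref{prop:lifted}.
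\end{proof}

\section{The free tangent category on a differential bundle}

Lax functors can be exchanged for strong ones by letting the semiring of scalars vary. The construction is a lax morphism classifier in the spirit of \cite{BKP}, and we verify its universal property directly.

\begin{definition}
The category \Free{} has as objects the pairs $(A,V)$ with $A$ in \Weil{} and $V$ in $\Nb$. Such a pair stands for the free $A$-module $A\otimes V$. A morphism $(A,V)\to(B,V')$ is a homomorphism $\phi:A\to B$ together with a $\phi$-semilinear map $A\otimes V\to B\otimes V'$.
\end{definition}

A cone in \Free{} is a limit whenever it is a limit on the underlying sets of both the algebras and the modules. The action $T_C(A,V)=(C\otimes A,V)$ sends (W1) and (W2) to such cones. By Theorem \ref{thm:weil}, \Free{} is a tangent category.

Define $J:\Nb\to\Free$ by $JV=(\N,V)$. Give it the lineator
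\[
\hat\alpha^J_A:(\N,A\otimes V)\to(A,V)
\]
consisting of the unit of $A$ and the identity of $A\otimes V$. The naturality square of $\hat\alpha^J_A$ at $V\to\N^0$ is a pullback on underlying sets, and remains so after applying any $T_B$. So $J$ is $T$-Cartesian. We call $\Eval(J)$ the \textbf{generic differential bundle}.

\begin{theorem}\label{thm:free}
Precomposition with $J$ is an equivalence from the category of strong tangent functors $\Free\to\X$ to the category of all lax tangent functors $\Nb\to\X$. On both sides the morphisms are the linear transformations.
\end{theorem}
\begin{proof}
Write $[\phi,\psi]$ for a map out of a coproduct in \Weil. Restricting to generators, a morphism $(A,V)\to(B,V')$ is a pair $(\phi,g)$ with $g:V\to D_BV'$ in $\Nb$. Its composite with $(\psi,h):(B,V')\to(C,V'')$ is $(\psi\phi,g')$, where $g'=D_{[\psi,1]}D_B(h)\,g$. Also, $(\phi,g)$ factors as
\begin{equation}\label{eq:factor}
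(A,V)\xrightarrow{T_\phi}(B,V)\xrightarrow{T_B(Jg)}(B,D_BV')\xrightarrow{T_B(\hat\alpha^J_B)}(B\otimes B,V')\xrightarrow{T_{[1,1]}}(B,V').
\end{equation}

\emph{Essential surjectivity.} Let $(F,\hat\alpha)$ be a lax tangent functor. Put $g^\flat=\hat\alpha_BF(g):FV\to T_BFV'$ and define
\[
\bar F(A,V)=T_AFV,\qquad \bar F(\phi,g)=T_{[\phi,1]}\circ T_A(g^\flat).
\]
The identity of $(A,V)$ is $(1,D_\eta)$, where $\eta:\N\to A$ is the unit. Since $(D_\eta)^\flat=T_\eta$, it is sent to the identity. The lineator axioms give $g'^\flat=T_{[\psi,1]}T_B(h^\flat)\,g^\flat$. Consequently both $\bar F(\psi\phi,g')$ and $\bar F(\psi,h)\bar F(\phi,g)$ equal
\[
T_{[\psi\phi,\psi,1]}\circ T_AT_B(h^\flat)\circ T_A(g^\flat).
\]
So $\bar F$ is a functor.

A morphism $\theta:C\to C'$ of \Weil{} acts on $(\phi,g)$ to give $(\theta\otimes\phi,D_ig)$, where $i:B\to C'\otimes B$ is the inclusion. Since $(D_ig)^\flat=T_ig^\flat$, the image of this morphism under $\bar F$ is
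\[
T_{\theta\otimes[\phi,1]}\circ T_CT_A(g^\flat)=T_\theta\circ T_C(\bar F(\phi,g)).
\]
Thus $\bar F$ commutes with the actions. It therefore preserves the tangent pullbacks and is a strong tangent functor. By construction $\bar FJ=F$ and $\bar F(\hat\alpha^J_A)=\hat\alpha_A$.

\emph{Full faithfulness.} Let $H$ and $H'$ be strong. Use their lineators to identify $H(A,V)$ with $T_AHJV$, and likewise for $H'$. A linear transformation extending a given linear $\varphi:HJ\Rightarrow H'J$ must have components $\chi_{(A,V)}=T_A(\varphi_V)$.

This family commutes with the actions. So it is natural for the morphisms $T_\phi$, and if it is natural for a morphism $f$ then it is natural for $T_B(f)$. It is natural for $Jg$ because $\varphi$ is natural, and for $\hat\alpha_B^J$ because $\varphi$ is linear. By \eqref{eq:factor} it is natural for all morphisms.
\end{proof}

Combining Theorems \ref{thm:main} and \ref{thm:free} gives the universal property of the generic bundle.

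\begin{corollary}\label{cor:free}
The category $\DBun_\lin(\X)$ is equivalent to the category of strong tangent functors $\Free\to\X$ that send the squares $S_V$ of $J$ to $T$-pullbacks, with linear transformations as morphisms. The equivalence takes a functor to the image of the generic differential bundle.
\end{corollary}

\section{Necessity of the hypotheses}

We construct counterexamples by adjoining to \Free{} a single object that detects the failure of chosen pullbacks.

\subsection{Adjoining a test object}

For a functor $P:\mathbb Y\to\Set$, let $\mathbb Y[P]$ be the category $\mathbb Y$ with one new object $*_P$, where
\[
\Hom(*_P,Y)=P(Y),\qquad \Hom(Y,*_P)=\emptyset,\qquad \Hom(*_P,*_P)=\{1\}.
\]
A cone in $\mathbb Y$ is a limit in $\mathbb Y[P]$ if and only if it is a limit in $\mathbb Y$ and $P$ preserves it.

\begin{lemma}\label{lem:collage}
If $\mathbb Y$ is a tangent category and $P$ preserves its tangent pullbacks, then the tangent structure extends to $\mathbb Y[P]$, and the inclusion is a strong tangent functor.
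\end{lemma}
\begin{proof}
Put $T(*_P)=*_P$, with identities as structure maps. For $y:*_P\to Y$ put $T(y)=0_Yy$. This is functorial by naturality of $0$. Naturality of $p,0,+,\ell,c$ with respect to $y$ follows from
\[
p0=1,\qquad 0=0,\qquad 0+0=0,\qquad \ell0=0_T0,\qquad c\,0_T0=0_T0,
\]
respectively. The other equations hold at each object separately. The tangent pullbacks at $*_P$ consist of identities, and the others remain limits by the hypothesis on $P$.
\end{proof}

Each Weil algebra $A$ has a basis of monomials. For a commutative monoid $L$, an element $f\in A\otimes L$ is a function from monomials to $L$. Let $\supp f$ be the set of monomials where it is nonzero. For $u\in A$, let $u_0$ be its constant term and $\bar u$ the sum of its other terms. For $r\ge1$ define
\[
Q_{r,L}(A)=\{(u,f)\in A\times(A\otimes L):\supp f\subseteq\supp\bar u^{\,r}\}.
\]

\begin{lemma}\label{lem:support}
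The set $Q_{r,L}(A)$ is functorial in $A$ and $L$, and $Q_{r,L}:\Weil\to\Set$ preserves the tangent pullbacks.
\end{lemma}
\begin{proof}
A homomorphism of monoids can only shrink $\supp f$. A morphism $\phi:A\to B$ preserves nilpotent elements, so $\overline{\phi(u)}=\phi(\bar u)$. There is no cancellation over $\N$, so
\[
\supp(\phi\otimes1)f\subseteq\bigcup_{t\in\supp\bar u^r}\supp\phi(t)=\supp\phi(\bar u^{\,r}).
\]
This proves functoriality.

Comparing coefficients shows that $A\mapsto A\times(A\otimes L)$ preserves (W1) and (W2). It remains to see that the support condition holds at the vertex of such a cone if it holds after each projection. In (W1), each projection is an algebra homomorphism that deletes some monomials and keeps the coefficients of the others, and every monomial is kept by some projection. In (W2), the embedding is an algebra homomorphism sending distinct monomials to distinct monomials. In both cases the condition is reflected.
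\end{proof}

\subsection{The counterexamples}

\begin{theorem}\label{thm:examples}
Let $r,s\ge1$. Each of the following exists in a suitable tangent category.
\begin{enumerate}[label=(\alph*)]
\item A lax tangent functor from $\Nb$ for which $T^n(S_{\N^k})$ is a pullback if and only if $n<r$ or $k<s$.
\item A differential functor from $\Nb$ for which $T^n$ of the universality square is a pullback if and only if $n<r$.
\item A weak differential bundle $E$ for which $\Ind(E)$ is not a differential functor.
\end{enumerate}
\end{theorem}
\begin{proof}
In each case the category is $\Free[P]$ and the functor is $J$ followed by the inclusion. All squares to be examined are pullbacks in \Free. So we only have to decide whether $P$ preserves them.

Reduction modulo nonconstant monomials defines a functor $\Free\to\Nb$, $(A,V)\mapsto V$. For a functor $\Phi$ from $\Nb$ to commutative monoids with $\Phi(\N^0)=0$, we can therefore define
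\[
P(A,V)=Q_{r,\Phi(V)}(A).
\]
In a tangent pullback of \Free{} the object $V$ is fixed, and all maps reduce to its identity. So $P$ preserves these pullbacks by Lemma \ref{lem:support}, and Lemma \ref{lem:collage} applies.

Put $B=W^{\otimes n}$. The square $T^n(S_V)$ has top row $(B,DV)\to(B\otimes W,V)$, which reduces to $p_V$. Its bottom row is $(B,\N^0)\to(B\otimes W,\N^0)$. After applying $P$, the map on fibres over $u\in B=P(B,\N^0)$ is the power
\[
\Phi(p_V)^{\supp\bar u^r}:\Phi(DV)^{\supp\bar u^r}\to\Phi(V)^{\supp\bar u^r}.
\]
If $n<r$ then $\bar u^{\,r}=0$ for every $u$. If $n\ge r$ then $\bar u^{\,r}\ne0$ when $u$ is the sum of the $n$ generators. Hence $T^n(S_V)$ is a pullback if and only if $n<r$ or $\Phi(p_V)$ is bijective.

(a) Take $\Phi(V)=\Lambda^{2s}(\mathbb Z\otimes V)$. For $V=\N^k$, the map $\Phi(p_V)$ goes from a free abelian group of rank $\binom{2k}{2s}$ onto one of rank $\binom k{2s}$. It is bijective exactly when $k<s$.

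(b) Take $\Phi(V)=V$. Then $\Phi(p_{\N^1})$ is not bijective, which gives the claim about the universality square. For every $A$ we have
\[
P(A,V\times V')=P(A,V)\times_{P(A,\N^0)}P(A,V'),
\]
so $T_AJ$ preserves pullbacks over $\N^0$. The naturality square of $\hat\alpha^J_A$ at $V\to\N^0$ has bottom row $(\N,\N^0)\to(A,\N^0)$. It thus involves only fibres over constants $u$. These have $\bar u=0$, so all the fibres are singletons and $P$ preserves the square. By pullback cancellation, every naturality square of $\hat\alpha_A^J$ is a pullback. So we have a differential functor.

(c) We use a different $P$. Let $R(A)=Q_{2,\N}(A)$, with coordinatewise addition and with the action
\[
b\cdot(u,f)=(bu,b_0f)\qquad(b\in A).
\]
These operations preserve $R(A)$. Indeed, coefficientwise we have $(\bar u+\bar u')^2\ge\bar u^2+\bar u'^2$, and $\overline{bu}\ge\bar u$ whenever $b_0\ne0$. So $R(A)$ is an $A$-module, and $R(\phi)$ is $\phi$-semilinear. Hence
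\[
P(A,\N^k)=(A\otimes\N^k)\otimes_AR(A)=R(A)^k
\]
defines a functor on \Free. It preserves the tangent pullbacks by Lemma \ref{lem:support}. It preserves the pullbacks $(A,V\times V')$ over $(A,\N^0)$ by its form. So the generic bundle $E$ is a lifted bundle in $\Free[P]$, and $\Ind(E)$ is $J$ followed by the inclusion.

Each $P(A,\N^0)$ is a singleton, and $R(\N)=\N$. Therefore $P$ preserves the naturality square of $\hat\alpha_A^J$ at $\N^1\to\N^0$ if and only if
\[
A\to R(A),\qquad u\mapsto(u,0)
\]
is bijective. This holds for $A=W$, where $\bar u^2=0$, so $E$ is a weak differential bundle. It fails for $A=W\otimes W$, since $(x+y,xy)\in R(W\otimes W)$.
\end{proof}

\begin{corollary}\label{cor:false}
The statement of \cite[Theorem 6.3]{Sch}, that $\Eval$ and $\Ind$ are equivalences between differential functors and differential bundles, fails for some tangent categories. This is so whether the bundles are defined as in \cite{CC18} or as in \cite{Sch}.
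\end{corollary}
\begin{proof}
With the definition of \cite{CC18}, Theorem \ref{thm:examples}(b) gives a differential functor whose evaluation is not a differential bundle. With the definition of \cite{Sch}, part (c) gives a bundle $E$ for which $\Ind(E)$ is not a differential functor. Nor is $E$ linearly isomorphic to the evaluation of any differential functor, since by Proposition \ref{prop:lifted} that functor would be linearly isomorphic to $\Ind(E)$.
\end{proof}

\begin{corollary}\label{cor:sharp}
For a subset $\Sigma\subseteq\N\times\N$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item In every tangent category, a $(p,\ell)$-functor from $\Nb$ is $T$-Cartesian as soon as $T^n(S_{\N^k})$ is a pullback for all $(n,k)\in\Sigma$.
\item The function $\min(n,k)$ is unbounded on $\Sigma$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $n'\le n$ and $k'\le k$, then $T^{n'}(S_{\N^{k'}})$ is a retract of $T^n(S_{\N^k})$. Pullbacks are closed under retracts, so (ii) implies (i). If $\min(n,k)<r$ on $\Sigma$, then Theorem \ref{thm:examples}(a) with $s=r$ contradicts (i).
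\end{proof}

\begin{example}\label{ex:equations}
Let $F:\Nb\to\SmMan$ send $\N^k$ to $\mathbb R^k$. The distributor $\alpha(a,b)=(b,a)$ commutes with $\ell$ but not with $p$. The distributor $\alpha(a,b)=(a,2b)$ commutes with $p$ but not with $\ell$, because $\alpha^2(a,0,0,b)=(a,0,0,4b)$. Both are invertible, hence $T$-Cartesian. So neither equation can be omitted from Theorem \ref{thm:main}.
\end{example}

Changing the structure category does not remove the need for a limit condition.

\begin{corollary}\label{cor:nogo}
There is no tangent category $\mathbb S$ with morphisms $q:E\to M$, $\zeta:M\to E$ and $\lambda:E\to TE$ having the following property. For every tangent category $\X$, the triples $(Fq,F\zeta,\alpha F\lambda)$ obtained from strong tangent functors $(F,\alpha):\mathbb S\to\X$ are, up to isomorphism, exactly the triples underlying differential bundles. The same holds with lax tangent functors in place of strong ones.
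\end{corollary}
\begin{proof}
Otherwise the generic differential bundle would come from a functor $\mathbb S\to\Free$. Compose it with the strong inclusion $\Free\to\Free[P]$ of Theorem \ref{thm:examples}(b). Then the triple of the generic bundle would underlie a differential bundle in $\Free[P]$. The lift of that bundle is monic, so by \eqref{eq:L2} its addition is the given one. This contradicts Theorem \ref{thm:examples}(b).
\end{proof}

\section{Bundles with a vertical connection}

By \cite[Definition 3.2 and Lemma 3.3]{CC17}, a \textbf{vertical connection} on a differential bundle is a morphism $K:TE\to E$ satisfying $qK=qp$ and
\begin{equation}\label{eq:K}
K\lambda=1,\qquad T(K)\,\ell=\lambda K=T(K)\,c\,T(\lambda).
\end{equation}
It exhibits $E$ as a retract of the tangent bundle of $E$. Retracts of this kind are central to \cite{Mac21}. Here they make all limit conditions automatic.

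\begin{definition}
A \textbf{connection} on a lax tangent functor $(F,\alpha):\Nb\to\X$ is a natural transformation $\kappa:TF\Rightarrow F$ that satisfies the equations \eqref{eq:K} with $\lambda=\alpha F(\iota_1)$. A morphism of functors with connection is a linear transformation $\varphi$ with $\varphi\kappa=\kappa'T(\varphi)$.
\end{definition}

\begin{theorem}\label{thm:connections}
Evaluation at $\N^1$ is an equivalence between the following categories:
\begin{itemize}
\item lax tangent functors $\Nb\to\X$ with a connection, subject to no limit condition;
\item differential bundles in $\X$ with a vertical connection, and linear morphisms commuting with the connections.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\kappa$ be a connection on $F$. At $\N^0$ we have $\lambda=0_M$, and applying $p$ to $T(\kappa)\ell=0\kappa$ gives $\kappa_{\N^0}=p_M$. Naturality then gives $q\kappa=qp$.

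\emph{Fibrewise products.} For $f,f':U\to U'$ in $\Nb$, precompose the axiom for $+$ with $F\langle0,f,f'\rangle$. This gives
\[
\lambda F(f+f')=\lambda F(f)+\lambda F(f').
\]
We claim that the comparison map $F_m(V\times V')\to F_m(V)\times F_m(V')$ has inverse
\[
(x,y)\mapsto\kappa\bigl(\lambda F(\iota_0)x+\lambda F(\iota_1)y\bigr),
\]
where now $\iota_0,\iota_1$ are the inclusions into $V\times V'$. This element lies over $m$ because $q\kappa=qp$. By naturality, its first projection is $\kappa(\lambda x+0\zeta m)=x$, and similarly its second is $y$. The other composite is $\kappa\lambda F(\iota_0\pi_0+\iota_1\pi_1)=1$. So $F$ preserves fibrewise products.

By Proposition \ref{prop:lifted}, $F$ corresponds to a lifted bundle $E$. Put $K=\kappa_{\N^1}$. It preserves $\oplus$ by naturality.

\emph{Universality.} For $v,w\in T_eE$, Lemma \ref{lem:lift} gives
\[
\lambda K(v+w)=T(K)(\ell v+\ell w)=\lambda Kv+\lambda Kw=\lambda(Kv\oplus Kw).
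\]
Since $\lambda$ is split monic, we obtain an identity of morphisms
\begin{equation}\label{eq:Kadd}
K\circ+=\sigma\langle K\pi_0,K\pi_1\rangle.
\end{equation}
Also $\lambda K0e=T(K)0_T0e=0K0e$, and applying $p$ gives $K0e=\zeta qe$. Thus $p\mu(e,e')=e$ and $K\mu(e,e')=e'$, so $\mu$ is injective on elements.

Now let $\xi\in TE$ satisfy $T(q)\xi=0m$. Then $T(p)T(\lambda)\xi=T(\zeta q)\xi=0\zeta m$. By the universality of $\ell$,
\[
T(\lambda)\xi=T(+)(\ell v,0_Tw)\qquad\text{for some }v,w\in T_{\zeta m}E.
\]
Apply $T(K)$ and use the image of \eqref{eq:Kadd} under $T$. This gives
\[
\xi=T(K)\ell v\oplus T(K)0_Tw=\lambda Kv\oplus0Kw=\mu(Kw,Kv).
\]
So the universality square is a pullback at every stage. Hence $E$ is a differential bundle and $K$ is a vertical connection on it.

\emph{The converse.} Let $K$ be a vertical connection on a differential bundle $E$, and let $F=\Ind(E)$. The pair $(K,p_M)$ is a linear morphism from the differential bundle $TE\to TM$, whose lift is $c\,T(\lambda)$ \cite[Lemma 2.5]{CC18}, to $E$. So it is additive, and it extends uniquely to a natural transformation $\kappa:TF\Rightarrow F$. The equations \eqref{eq:K} and the condition $\varphi\kappa=\kappa'T(\varphi)$ can all be checked at $\N^1$. Theorem \ref{thm:main} now gives the equivalence.
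\end{proof}

\section{Concluding remarks}

\subsection{Relation to the classification of Schwarz}

Differential functors lie between two kinds of bundles. By Theorem \ref{thm:main} and Proposition \ref{prop:lifted}, there are inclusions up to equivalence
\[
\{\text{differential bundles}\}\subseteq\{\text{differential functors}\}\subseteq\{\text{weak differential bundles}\}.
\]
Theorem \ref{thm:examples} shows that each can be strict. Theorem \ref{thm:main} classifies the smallest of these classes, and Proposition \ref{prop:lifted} classifies the largest. A functorial classification also appears in the thesis \cite{Thesis}. Our numbered references, and Corollary \ref{cor:false}, concern the text of \cite{Sch}.

\subsection{Relation to other descriptions}

MacAdam \cite{Mac21} and Ching \cite{Ching} recover the addition of a differential bundle from its projection, zero section and lift. Both assume that the pullback powers of the projection are $T$-limits. In Theorem \ref{thm:main} the functor supplies candidates $F(\N^k)$ for these powers, and their universal property is proved rather than assumed. MacAdam's thesis \cite{Mac23} presents differential bundles as models of an enriched sketch. Corollary \ref{cor:free} is a counterpart in ordinary tangent categories, with all morphisms of the classifying category given explicitly.

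\subsection{Future work}

The tangent categories of Theorem \ref{thm:examples} have no negatives. We have not determined how far Corollary \ref{cor:sharp} changes when negatives are assumed. All our results concern ordinary categories. The proof of Proposition \ref{prop:products} uses only fibres, retracts and the universality of $\ell$, which suggests that an analogue may hold for the tangent $\infty$-categories of \cite{BBC}.

\begin{thebibliography}{99}
\bibitem{BBC} K. Bauer, M. Burke and M. Ching, \emph{Tangent infinity-categories and Goodwillie calculus}, arXiv:2101.07819.
\bibitem{BKP} R. Blackwell, G. M. Kelly and A. J. Power, \emph{Two-dimensional monad theory}, J. Pure Appl. Algebra 59 (1989), 1--41.
\bibitem{Ching} M. Ching, \emph{A characterization of differential bundles in tangent categories}, arXiv:2407.06515.
\bibitem{CC14} J. R. B. Cockett and G. S. H. Cruttwell, \emph{Differential structure, tangent structure, and SDG}, Appl. Categ. Structures 22 (2014), 331--417.
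\bibitem{CC17} J. R. B. Cockett and G. S. H. Cruttwell, \emph{Connections in tangent categories}, Theory Appl. Categ. 32 (2017); arXiv:1610.08774.
\bibitem{CC18} J. R. B. Cockett and G. S. H. Cruttwell, \emph{Differential bundles and fibrations for tangent categories}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 59 (2018); arXiv:1606.08379.
\bibitem{Garner} R. Garner, \emph{An embedding theorem for tangent categories}, Adv. Math. 323 (2018), 668--687.
\bibitem{Leung} P. Leung, \emph{Classifying tangent structures using Weil algebras}, Theory Appl. Categ. 32 (2017), 286--337.
\bibitem{Mac21} B. MacAdam, \emph{Vector bundles and differential bundles in the category of smooth manifolds}, Appl. Categ. Structures 29 (2021); arXiv:2007.11708.
\bibitem{Mac23} B. MacAdam, \emph{The functorial semantics of Lie theory}, PhD thesis, University of Calgary; arXiv:2301.00305.
\bibitem{Ros} J. Rosick\'y, \emph{Abstract tangent functors}, Diagrammes 12 (1984).
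\bibitem{Sch} F. Schwarz, \emph{Differential bundles as functors from free modules}, arXiv:2512.21147, December 2025.
\bibitem{Thesis} F. Schwarz, \emph{Bundles in categorical geometry}, PhD thesis, University of Calgary, 2026.
\end{thebibliography}

\end{document}
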